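\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large \bf Ehlers Symmetry Beyond the Next Derivative Order}\\[10mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We ask which higher derivative corrections to four-dimensional gravity
are compatible with the Ehlers $SL(2,\reals)$ symmetry of its reduction
to three dimensions, allowing arbitrary local corrections to the
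transformation laws. Up to 22 derivatives, the symmetry survives only
for terms that can already be redefined away in four dimensions. This
does not persist. At every even order from 30 on we give a correction
that changes graviton scattering and leaves the symmetry exact. We also
classify the compatible corrections with any number of curvature tensors
and at most six covariant derivatives.
\end{abstract}

\section{Introduction}

Einstein gravity reduced from four to three dimensions has more symmetry
than the circle accounts for. Once the Kaluza--Klein vector is traded for
a scalar, the action is invariant under the Ehlers group $SL(2,\reals)$
\cite{Ehlers}. This is the simplest of the hidden symmetries of
toroidally reduced (super)gravity. Since the Einstein--Hilbert term is
only the start of a derivative expansion, one would like to know which
further terms respect it.

Colonnello and Kleinschmidt \cite{CK} showed that all curvature squared
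terms do, provided the transformation laws are corrected as well. These
terms can be removed in four dimensions by a field redefinition. For
corrections that cannot, the known results are negative. Their reductions
carry dilaton prefactors that violate a scaling contained in the hidden
group \cite{LW,BCN}. This has been worked out for Einstein--Liouville
gravity \cite{MP}, for the Gauss--Bonnet term in higher dimensions
\cite{BBCNP} and for the first $\alpha'$ correction in string theory
\cite{EHS}. Most recently, Pang and Saskowski \cite{PS} used the
commutation relations to show, for five-dimensional (super)gravity and
for string effective actions, that loss of the scaling entails loss of
every hidden generator.

The scaling argument applies to generic corrections. It does not decide a
given case, since the reduced term may be removable in three dimensions
even if the original term is not removable in four. The mechanism of
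\cite{CK} then restores the symmetry. In this paper we study when this
happens for pure gravity. Call a correction {\em trivial} if it can be
redefined away in four dimensions, and let $N$ be its number of
derivatives. We prove the following.

\begin{itemize}
\item[(A)] Every non-trivial correction with $N\le 22$ breaks Ehlers
symmetry, whatever local corrections are made to the transformation laws.
So does, for any $N$, every correction whose lowest contact amplitude has
three or four gravitons.
\item[(B)] For every even $N\ge 30$ there is a non-trivial correction,
given in (\ref{example}), that preserves Ehlers symmetry exactly.
\item[(C)] A correction with any number of curvature tensors and at most
six covariant derivatives per monomial preserves the symmetry if and only
if it is a Jacobian term (\ref{jac}) plus a trivial term. A non-trivial
such correction needs all six covariant derivatives and $N\ge 30$. Both
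bounds are attained together.
\end{itemize}

The orders $N=24,26,28$ are settled only to the extent covered by (A) and
(C). We know of no earlier non-trivial correction with property (B). The
construction rests on the classical fact that a Killing vector forces
determinants of curvature derivatives to vanish, which is used to detect
isometries and horizons \cite{HY,PaSh,KT}. The proofs of (A) and (C) adapt
the Koszul complex method for determinantal varieties \cite{Weyman}.

Section~\ref{four} describes the corrections in four dimensions and
constructs the Jacobian terms. Section~\ref{reduced}, the main part,
studies which corrections become trivial upon reduction. In
section~\ref{transf} we turn to the transformation laws and deduce
(A)--(C). Section~\ref{outlook} lists what remains open. Two appendices
contain the kinematical facts we need.

\section{Corrected Actions in $(3+1)$ Dimensions}
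\label{four}

We consider
\begin{equation}\label{action}
\hat S=\int d^4x\sqrt{-\hat G}\,\big(\hat R+\varepsilon L\big),
\qquad \varepsilon=\alpha'^{\,N/2-1}.
\end{equation}
Here $L$ is a polynomial in the Riemann tensor and its covariant
derivatives, contracted with the metric and the volume form. It contains
$N$ derivatives of the metric, and $N$ is necessarily even. The case $N=4$
is that of \cite{CK}, so we take $N\ge6$. For a series of corrections,
(A) and (C) apply to the first one that cannot be redefined away.

The correction is trivial precisely when $L=\nabla_AV^A$ on Ricci-flat
metrics, with $V^A$ a covariant polynomial.\footnote{Covariance of the
current is no restriction, here or in three dimensions. A constant
rescaling of the vielbein in $D$ dimensions changes a covariant density
with $N$ derivatives by $D-N$ times itself. If its Euler--Lagrange
expressions vanish, this change is a covariant divergence.} All our
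conditions are linear and algebraic, so we complexify freely.

\subsection*{On-shell variables}

On Ricci-flat metrics, the totally symmetrised derivatives $\Psi^{(k)}$,
$\bar\Psi^{(k)}$ of the Weyl spinors are independent, and all other
derivatives of the curvature are polynomials in them \cite{Penrose,AT}.
Their components span
\begin{equation}
M=\bigoplus_{k\ge0}M_k,\qquad
M_k=\big(2+\tfrac k2,\tfrac k2\big)\oplus\big(\tfrac k2,2+\tfrac k2\big).
\end{equation}
We call $k$ the level and $\Delta=k+2$ the dimension. On shell, $L$ is a
Lorentz scalar in $\Sym M$. The covariant derivative acts as a linear map
$P_A:M_k\to M_{k+1}$ plus non-linear terms.

We use the usual dictionary between operators and contact amplitudes (see
\cite{RSW,Li} for gravity). The space $M$ consists of the polynomials in
two spinors $\la,\lt$ whose degrees in $\la$ and $\lt$ differ by $\pm4$,
and $P$ is multiplication by $p=\la\lt$. An element of $\Sym^nM$ is a
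symmetric polynomial in $n$ such pairs, on which $P=\sum_ip_i$. We call
the elements of $P_A\Sym M$ total derivatives. The amplitude is the
restriction to $P=0$.

Let $L_n$ be the {\em leading term} of $L$, the part with the smallest
number $n$ of Weyl spinors. It carries
\begin{equation}
\ell=N-2n
\end{equation}
covariant derivatives. If $L$ is trivial, then $L_n$ is a total derivative
(appendix~\ref{currents}). Conversely, if $L_n$ is a total derivative,
subtracting a covariant divergence raises $n$. Since $n\le N/2$, every
non-trivial correction can be brought to a {\em normal form} in which
$L_n$ is not a total derivative.

For $n=2,3$ every product $\langle ij\rangle[kl]$ is a linear combination
of the $\langle i'|P|j']$, so all terms with $\ell>0$ are total
derivatives. The only normal forms with $n\le3$ and $N\ge6$ are therefore
the combinations of $J$ and $\bar J$, where
\begin{equation}
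I=\tr\Psi^2,\qquad J=\tr\Psi^3 ,
\end{equation}
and $\Psi=\Psi^{(0)}$ is regarded as a symmetric traceless $3\times3$
matrix.

\subsection*{Jacobian terms}

For any metric, the elements of $M$ are functions on the ten-dimensional
bundle of orthonormal frames. This bundle carries ten vector fields
$t_1,\dots,t_{10}$, namely the four $\nabla_A$ and the six Lorentz
generators. Let $\Omega=\Sym M\otimes\bigwedge M$ be the algebra of
polynomial differential forms in the variables $M$. To a Lorentz invariant
ten-form $\Xi\in\Omega$ of dimension $N-4$ we associate the {\em Jacobian
term}
\begin{equation}\label{jac}
L_\Xi=\Xi(t_1,\dots,t_{10}).
\end{equation}
Its part of lowest order is, up to sign, $\iota_1\cdots\iota_{10}\Xi$,
where the $\iota_\alpha$ are contractions with the ten Poincar\'e
generators acting on $M$.

A Killing vector lifts to a vector field on the frame bundle that
annihilates all of $M$. Hence {\em $L_\Xi$ vanishes on every metric with a
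Killing vector}, on or off shell.

If $\dd\Xi=0$, then $\Xi=\dd\Xi'$ with $\Xi'$ invariant, and $L_\Xi$ is a
covariant divergence. This happens whenever $\Xi$ involves only the ten
variables $M_0$. It also happens whenever $N\le28$. To see this, note that
an eleven-form has dimension at least 23, and that an invariant has even
dimension. For $N\le28$, $\dd\Xi$ would thus be a singlet in
\begin{equation}
\textstyle\big(\bigwedge^{10}M_0\otimes M_2\big)\oplus
\big(\bigwedge^9M_0\otimes\bigwedge^2M_1\big).
\end{equation}
There is no singlet in $M_2$. Moreover $\bigwedge^9M_0=(2,0)\oplus(0,2)$,
while $\bigwedge^2M_1$ contains only $(j,0)$ with $j$ odd, $(j,1)$ with
$j$ even, their mirror images, and $(j,j')$ with $j,j'\in\{2,3\}$. So
{\em all Jacobian terms with $N\le28$ are trivial}.

\subsection*{Non-trivial examples}

For $r\ge1$ let $K_r$ be the real or the imaginary part of the full
contraction $\Psi^{(r)}\!\cdot\Psi^{(r)}$, and put
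\begin{equation}\label{example}
L^{(r)}=K_r\,\epsilon^{ABCD}\,\nabla_AI\,\nabla_BJ\,
\nabla_C\bar I\,\nabla_D\bar J .
\end{equation}
This is real, and parity even if the imaginary part is chosen. It has
$n=12$, $\ell=2r+4$ and $N=28+2r$.

It is a multiple of the Jacobian term with
$\Xi=K_r\,\dd^5\Psi\wedge\dd^5\bar\Psi$. Indeed, contracting $\dd^5\Psi$
with the three left-handed generators gives a two-form of degree five that
annihilates the orbit directions, as does $\dd I\wedge\dd J$. The two are
thus proportional at each point. The ratio has degree zero, and it has no
poles because $\dd I\wedge\dd J$ vanishes only in codimension two (Petrov
types D, N, O). It is therefore constant.

To show that $L^{(r)}$ is non-trivial we find a point at which its
amplitude does not vanish. Give zero momentum to three legs of each
chirality. By multilinearity this amounts to expanding around constant
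$\Psi$ and $\bar\Psi$. Each of the six differentiated factors must then
take one of the remaining legs. Let these be $1,\dots,4$ for $\Psi$ and
$5,6$ for $\bar\Psi$. Up to a non-zero constant the amplitude is
\begin{equation}
\bar D_{56}\sum_{ij|kl}\langle ij\rangle^4(p_i\cdot p_j)^r\,D_{kl}\,
\epsilon(p_k,p_l,p_5,p_6),
\end{equation}
where the sum is over pairs $\{i,j\}\subset\{1,2,3,4\}$ with complement
$\{k,l\}$. Here $D_{kl}=Q(\la_k)H(\la_l)-Q(\la_l)H(\la_k)$, with $Q$ the
binary quartic defined by the constant $\Psi$ and $H$ its Hessian.
The factor $\bar D_{56}$ is defined likewise and is generically non-zero.

Let $Q$ have simple roots, so that $H$ does not vanish at them. Take
$\la_1=\la_3$ and $\la_2$ to be two distinct roots, and $\la_4$ not a root.
Only two terms survive, with a common non-zero coefficient:
\begin{equation}\label{twoterms}
y(p_1)^r\,Y(p_3)+y(p_3)^r\,Y(p_1),\qquad
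y(p)=p\cdot p_2,\quad Y(p)=\epsilon(p,p_4,p_5,p_6).
\end{equation}
Choose $p_4=\la_4\lt_6$, $p_5=\la_4\lt_5$ and $p_6=\la_1\lt_6$. Momentum
conservation fixes $p_2$ and $q=p_1+p_3$, and leaves $p_1=\la_1\lt_1$ free.
We have $Y(\la_1\lt_5)\ne0$ and $2y(q)=(p_4+p_5+p_6)^2\ne0$. For $r\ge2$ the
part of (\ref{twoterms}) linear in $p_1$ is $y(q)^rY(p_1)$. For $r=1$ the
quadratic part is $-2y(p_1)Y(p_1)$. Neither vanishes identically, so all
$L^{(r)}$ are non-trivial.

\section{Reduction of the Corrected Action}
\label{reduced}

We reduce along $\xi=\p_z$ with the ansatz of \cite{CK},
\begin{equation}
d\hat s^2=e^{-\phi}g_{mn}dx^mdx^n+e^{\phi}(dz+A_mdx^m)^2 ,
\end{equation}
and dualise $A_m$ to $\chi$. To first order the action is
$S_0+\varepsilon S_1$, with
\begin{equation}
S_0=\int d^3x\sqrt{-g}\Big(R-\tfrac12(\p\phi)^2
-\tfrac12e^{-2\phi}(\p\chi)^2\Big),\qquad
S_1=\int d^3x\sqrt{-g}\,e^{-\phi}L .
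\end{equation}
In $S_1$ the lowest order duality relation is used. By a {\em local}
expression we mean a covariant polynomial in the curvature of $g_{mn}$,
its derivatives and the derivatives of the scalars, with arbitrary smooth
functions of $\phi,\chi$ as coefficients. We call $S_1$ trivial if a local
redefinition removes it, that is, if its integrand is on shell the
divergence of a local current.

\medskip\noindent
{\bf Proposition.} {\em Let $L$ be in normal form, with $N\le22$ or
$\ell\le6$ or $n\le4$. If $S_1$ is trivial, then
$L_n=\iota_1\cdots\iota_{10}\Xi$ up to a total derivative, for some
invariant ten-form $\Xi$ of polynomial degree $n$.}
\medskip

Polynomial degree counts differentials as well as undifferentiated
factors. We first dispose of $n=3$. For $n\ge4$ we associate with $L_n$ a
homology class that depends on the ten Killing data $(\xi,\nabla\xi)$ at a
point. Triviality of $S_1$ makes this class vanish where $\xi^2\ne0$. We
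extend the vanishing to all non-zero Killing data, and find that what
remains at the origin is a Jacobian.

\subsection*{The cubic terms}

Let $L=c_1J+c_2\bar J$. Triviality of $S_1$ is an identity between formal
power series in the fields, so it holds on complex solutions too. Take the
half-flat solutions \cite{GH}, with $g_{mn}$ flat, $e^{-\phi}=Z$ harmonic
and $\chi=\pm i(Z^{-1}-1)$. For one sign $\bar\Psi=0$ and
\begin{equation}
\Psi_{mn}\propto Z^{-2}\Big(\p_m\p_nZ
-Z^{-1}\big(3\,\p_mZ\,\p_nZ-\eta_{mn}(\p Z)^2\big)\Big).
\end{equation}
Covariance and scaling allow only these two traceless structures, and
flatness for $Z=1/|x|$ fixes their ratio.

Put $Z=1+v$. As $v$ obeys a linear equation, each order of $Z\tr\Psi^3$
would have to be a divergence separately. Writing derivatives as indices,
the quartic order is proportional to
\begin{equation}
-5\,v\,v_{mn}v^{np}v_p{}^m-9\,v^mv_{mn}v^{np}v_p+3\,v^mv_m\,v_{np}v^{np}.
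\end{equation}
Let $s=p_1\cdot p_2$, $t=p_1\cdot p_3$ and $u=p_1\cdot p_4$, so that
$s+t+u=0$. Summing over the 24 assignments of legs gives
$(-120+108+72)\,stu=60\,stu\ne0$. Hence $c_1=0$, and the other sign gives
$c_2=0$. From now on $n\ge4$.

\subsection*{Step 1: the current in four-dimensional form}

Write $a^A=\xi^A$ and $\om_A{}^B=\nabla_A\xi^B$. The derivative
$\nabla\om$ is the Riemann tensor contracted with $a$, and the vanishing
of the Lie derivative gives
\begin{equation}\label{killing}
a\cdot\nabla m+\om\cdot m=0\qquad(m\in M),
\end{equation}
where $\om$ acts as a Lorentz generator.

Work in a frame containing $a/|a|$, and use (\ref{killing}) to eliminate
$(a\cdot P)M$. This never lowers the number of Weyl spinors. The remaining
variables are $\om/|a|$ and $M/(a\cdot P)M$. The components of $\om$ are
the gradient of $\xi^2$ and the twist of $\xi$. At linear order the chiral
halves of $\om$ are therefore multiples of $\p(\phi\pm i\chi)$. By
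differentiation, the $2(2k+5)$ variables of level $k$ are multiples of the
traceless derivatives $\p^{k+2}(\phi\pm i\chi)$.

Consider a polynomial in these variables that is a divergence on shell and
has at least $n$ Weyl spinors in each term. Select its terms of least
total degree $n''$, and among them those with the least number $n'\ge n$
of Weyl spinors. By appendix~\ref{currents} the three-dimensional
$n''$-point amplitude vanishes.

Take any $n'$ null momenta that span three dimensions and sum to zero. Add
$n''-n'$ arbitrary null momenta of size $\epsilon$, and restore
conservation by rescaling the first $n'$ by factors $1+O(\epsilon)$. A soft
leg costs $\epsilon$ on $\om$ and at least $\epsilon^2$ on a Weyl spinor.
The order $\epsilon^{n''-n'}$ thus comes only from the selected terms, with
all soft legs on $\om$. Since null vectors span, the coefficient of each
monomial in $\om$ has vanishing $n'$-point amplitude. By fact (ii) of
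appendix~\ref{kin} it is a total derivative in
$\Sym^{n'}\!\big(M/(a\cdot P)M\big)$.

Project the corresponding current onto its part covariant under the
stabiliser of $a$, and subtract its covariant divergence. This removes the
selected terms. The terms it adds have at least $n'$ Weyl spinors, and
either larger $n''$, or the same $n''$ and larger $n'$. At fixed $N$ the
process terminates.

We conclude that $L=\nabla_AV^A$ modulo (\ref{killing}), where $V^A$ is
polynomial in $a/|a|$, $\om/|a|$ and $M$, with {\em at least $n$} Weyl
spinors in each term. Keeping exactly $n$ of them and the part even in
$|a|$, we get
\begin{equation}\label{linear}
L_n=\nabla^0_AV_n^A+\sum_i f_i\,(a\cdot P+\om)\,m_i,\qquad
\nabla^0_A=P_A+\om_A{}^B\frac{\p}{\p a^B}.
\end{equation}
Here $m_i\in M$, and $V_n^A$ and $f_i$ are polynomial in $M$, $a$, $\om$ and
$1/a^2$.

\subsection*{Step 2: a homology class}

Let $\Omega_n\subset\Omega$ be the forms of polynomial degree $n$, and
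introduce four anticommuting variables $\theta_A$. Define
\begin{equation}
T=\Omega_n\otimes\CC[a,\om,\theta],\qquad
D=\iota+\nabla^0_A\frac{\p}{\p\theta_A},\qquad
B=\dd-a^A\theta_A ,
\end{equation}
where $\iota$ is the contraction $\dd m\mapsto(a\cdot P+\om)m$, and $\dd$
acts on $\Omega$ only. Since $\iota$ commutes with $\nabla^0_A$, we have
$D^2=0$. The {\em homological degree}, which $D$ lowers by one, is the form
degree plus the number of $\theta$'s. Two further gradings are preserved
by $D$:
\begin{equation}
\begin{array}{l|ccccc}
 & m & \dd m & a & \om & \theta\\ \hline
\text{charge} & 0&1&1&1&0\\
\text{dimension} & \Delta&\Delta&-1&0&1
\end{array}
\end{equation}
We work throughout at dimension $N$.

Cartan's formula gives $\{\iota,\dd\}=a\cdot P+\om$ on $\Omega$, and hence
\begin{equation}
\{D,B\}=\om\big|_\Omega-a^A\om_A{}^C\frac{\p}{\p a^C}
+\om_A{}^C\theta_C\frac{\p}{\p\theta_A}.
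\end{equation}
This is the rotation of all variables by $\om$, so it vanishes on Lorentz
scalars. Thus $BL_n$ is a cycle of homological degree one and charge one.
Equation (\ref{linear}) says that $L_n=D\sigma$ where $a^2\ne0$, and
$\sigma$ can be taken to be a scalar. Therefore
\begin{equation}\label{boundary}
BL_n=-DB\sigma\qquad\text{where } a^2\neq0 .
\end{equation}

We shall use the following standard fact of local cohomology twice
\cite{Hartshorne}. Let $C$ be a bounded complex of free modules over a
polynomial ring, and let $x=(x^1,\dots,x^r)$ be some of the variables. The
\v Cech complex obtained by inverting the $x^i$ has cohomology only in its
last term. That cohomology is spanned by the derivatives of the class
$\de(x)$ of $1/(x^1\cdots x^r)$. This gives an exact sequence
\begin{equation}\label{loc}
H_{j+r}(C_\de)\longrightarrow H_j(C)\longrightarrow
\mathbb H_j(x\ne0;C),
\end{equation}
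where $C_\de$ is $C$ with polynomials in $x$ replaced by derivatives of
$\de(x)$. If the homology sheaves $\cH_i(C)$ vanish on $x\ne0$ for all
$i>j$, the last group is the space of sections of $\cH_j(C)$ there. The
\v Cech construction applies unchanged when the differential contains
$\p/\p x$.

\subsection*{Step 3: vanishing for $a\ne0$}

At charge one, $T$ is a complex of sheaves on the space $\PP^3$ of
directions of $a$. Filter it by the number of $\om$'s. The filtration is
finite, because the fixed dimension bounds the degree in $a$ from below.

In spinor variables, let an anticommuting $\psi_i$ mark a differential on
leg $i$. The leading part of $D$ is then
\begin{equation}
\sum_{i=1}^n(a\cdot p_i)\frac{\p}{\p\psi_i}+P_A\frac{\p}{\p\theta_A}.
\end{equation}
So the associated graded complex is a direct summand, selected by
helicities and Bose symmetry, of the Koszul complex of
\begin{equation}\label{X}
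X=\{a\cdot p_i=0,\ P=0\}\subset\PP^3\times\CC^{4n}.
\end{equation}
One equation is redundant, corresponding to the cycle
$\sum_i\psi_i-a\cdot\theta$ of charge one. By fact (i) of
appendix~\ref{kin}, the other $n+3$ form a regular sequence. The Koszul
homology is therefore confined to degrees zero and one. In degree one, the
coefficient of a monomial of degree $r$ in $\om$ is a section of
$\cO_X(-r)$.

It follows that $\cH_j(T)=0$ for $j\ge2$ on $a\ne0$, and that the graded
pieces of $\cH_1(T)$ embed in sums of direct images of the $\cO_X(-r)$. By
(\ref{boundary}), the leading piece of the section defined by $BL_n$
vanishes where $a^2\ne0$. By fact (iii) of appendix~\ref{kin} it vanishes
everywhere. Proceeding through the filtration, the whole section is zero.

By (\ref{loc}), $BL_n$ is the image of a class
\begin{equation}
\tau\in H_5(\cT),\qquad \cT=\Omega_n\otimes\CC[\om,\theta,u]\,\de(a),
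\qquad u_A=\p/\p a^A .
\end{equation}
We may take $\tau$ Lorentz invariant and of charge one. The variable $u$
has charge $-1$ and dimension $1$, and $\de(a)$ counts as four $u$'s. A
monomial of $\cT$ whose $n$ factors have levels $k_i$ thus satisfies
\begin{equation}\label{budget}
N=4+\sum_i\Delta_i+\#\theta+\#u,\qquad
\ell=4+\sum_ik_i+\#\theta+\#u .
\end{equation}
In particular, $\cT$ is a finite complex of free $\CC[\om]$-modules of
finite rank.

\subsection*{Step 4: vanishing for $\om\ne0$}

Let $\cT_\om$ be the complex at a fixed value $\om=(\om_L,\om_R)\ne0$.
Filter it by total level. The part of $D$ preserving the level is
contraction with $\om$ plus $\om_A{}^Cu_C\,\p/\p\theta_A$. Its homology is
\begin{equation}\label{E1}
\textstyle\bigwedge(\ker\om)\otimes\Sym(M/\om M)\otimes
\bigwedge\mathfrak t_\om\otimes\CC[u]/(\om u),
\end{equation}
where $\ker\om\subset M$. Here $\mathfrak t_\om$ is the space of
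translations commuting with $\om$, represented by $\theta$'s. It has
dimension zero or two.

The next differential consists of $P_A\,\p/\p\theta_A$ along
$\mathfrak t_\om$ and a part that lowers the form degree. We take the
homology of the former first. If $\ker\om$ is free over the polynomials in
some of these translations, then so is each part of (\ref{E1}) of positive
form degree, being a summand of a tensor product with $\ker\om$. The
corresponding $\theta$'s then drop out. We need four cases.

\begin{enumerate}
\item For generic $\om$ we have $\mathfrak t_\om=0$. The kernel consists
of the zero weights, two at each even level.
\item Let $\om=e=(e_L,e_R)$ have both parts nilpotent and non-zero. The
kernel consists of the highest weight vectors of the diagonal
$\mathfrak{sl}_2$. At level $k$ these have spins $2,\dots,k+2$ for each
chirality. The space $\mathfrak t_e$ is spanned by the components
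$\la^1\lt^1$ and $\la^1\lt^2-\la^2\lt^1$ of $p$, which are algebraically
independent. Acting on level zero they produce all $k+1$ vectors, so the
kernel is free and no $\theta$ survives.
\item If $\om_R=0$ and $\om_L$ is semisimple, then $\mathfrak t_\om=0$. The
kernel has six vectors of level zero and none of odd level.
\item If $\om_R=0$ and $\om_L$ is nilpotent, the kernel again has six
vectors of level zero. Any single translation acts injectively on $M$, so
the kernel is free over it and at most one $\theta$ survives.
\end{enumerate}

The mirror images of the last two cases are identical. Every $\om$ in the
open set $\mathcal U=\{\om_L\ne0,\ \om_R\ne0\}$ is conjugate to a point of
the Kostant slice \cite{Kostant}
\begin{equation}\label{slice}
\om=(e_L+s_Lf_L,\ e_R+s_Rf_R),
\end{equation}
where $f_{L,R}$ are lowering operators. Conjugation and rescaling contract
this slice to $e$. By semicontinuity, case 2 bounds the homology on all of
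$\mathcal U$.

Differentials anticommute, so they must involve distinct vectors of a
basis of $\ker\om$. Together with (\ref{budget}) this gives the following
necessary conditions for $H_j(\cT_\om)\ne0$:
\begin{equation}\label{table}
\begin{array}{c|l|c|c}
\text{case}&\text{lowest dimensions in }\ker\om&\text{if}&\text{then}\\ \hline
1&2,2,4,4,6,6&j\ge6&N\ge28,\ \ell\ge16\\
2&2,2,3,3,3,3,4&j\ge7&N\ge24,\ \ell\ge10\\
3&2,2,2,2,2,2,4,4&j\ge8&N\ge24,\ \ell\ge8\\
4&2,2,2,2,2,2,3,3,3&j\ge9&N\ge23,\ \ell\ge7
\end{array}
\end{equation}
Each line also requires $n\ge6$. Under any of the three hypotheses of the
proposition, all these groups therefore vanish.

Now suppose that $\cH_i(\cT)=0$ on $\om\ne0$ for all $i>j$, where $j\ge5$.
Let $\mathcal Z$, of codimension $c$, be a component of the support of a
section of $\cH_j(\cT)$. Then $H_{j+c}(\cT_\om)\ne0$ at a generic point of
$\mathcal Z$. Indeed, this fibre is computed by tensoring with the Koszul
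complex of $c$ local equations of $\mathcal Z$, and its homology in degree
$j+c$ is the part of $\cH_j$ that they annihilate.

A coherent sheaf has only finitely many such $\mathcal Z$, so each is
invariant under Lorentz transformations and rescaling. The possibilities
are the whole space ($c=0$), a proper subvariety meeting $\mathcal U$
($c\ge1$), a chiral subspace ($c=3$) and its nilpotent cone ($c=4$). For
$j\ge6$ the four lines of (\ref{table}) exclude them in turn. By descending
induction, $\cH_j(\cT)=0$ for $j\ge6$ on $\om\ne0$. For $j=5$ the last two
are still excluded. Hence the section defined by $\tau$ vanishes on
$\om\ne0$ as soon as it vanishes on $\mathcal U$.

A class in $H_5(\cT_e)$ needs five differentials of total level at least
three, so $n\ge5$ and $\ell\ge7$. This proves the vanishing on $\mathcal U$
if $n\le4$ or $\ell\le6$.

For $N\le22$ we use the charge. Let $w$ be the charge plus the weight under
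the diagonal $\mathfrak{sl}_2$, normalised so that $e$ raises the weight by
one. The components of $\om$ along $e_{L,R}$ have $w=0$, so $w$ grades the
restriction of $\cT$ to the slice (\ref{slice}). The invariant class $\tau$
has $w=1$, and $s_{L,R}$ have $w=2$. Filtering by the degree in $s$ shows
that $H_5$ on the slice is a subquotient of
$H_5(\cT_e)\otimes\CC[s_L,s_R]$.

In $H_5(\cT_e)$ each of the five differentials is a highest weight vector
of some spin $j_i$, and has $w=j_i+1$. The factor $\de(a)$ has $w=-4$. Each
$u$ and each undifferentiated factor has $w$ at least $-2$ times its
dimension. By (\ref{budget}),
\begin{equation}
w\ \ge\ \sum_{i=1}^5(j_i+1)-4-2\Big(N-4-\sum_{i=1}^5\Delta_i\Big)
=\sum_{i=1}^5(j_i+2\Delta_i)+9-2N .
\end{equation}
The five smallest values of $j+2\Delta$ on $\ker e$ are $6,6,8,8,9$. Thus
\begin{equation}\label{weight}
w\ge46-2N\ge2\qquad\text{for }N\le22 ,
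\end{equation}
and $\tau$ vanishes on the slice. The map from the product of the Lorentz
group and the slice to $\mathcal U$ is smooth and surjective. By
invariance, the section defined by $\tau$ vanishes on $\mathcal U$.

\subsection*{Step 5: the origin}

By (\ref{loc}), now with $x=\om$, the class $\tau$ comes from a cycle of
homological degree eleven and charge one, built on derivatives of
$\de(a)\de(\om)$. The charge of such a term is its form degree, minus ten,
minus the number of derivatives on the delta functions. The form degree is
at most eleven. The only possibility is $\Theta\,\de(a)\de(\om)$, with
$\Theta\in\Omega_n$ an eleven-form.

In the \v Cech complex, each application of $\iota$ removes one of the ten
denominators and contracts $\Theta$ with the corresponding generator. The
image in $H_1(T)$ is thus $\pm\iota_1\cdots\iota_{10}\Theta$. Absorbing the
sign,
\begin{equation}
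\dd L_n-a\cdot\theta\,L_n=\iota_1\cdots\iota_{10}\Theta+D\rho .
\end{equation}
Since $\rho$ has charge one, it contains no two-form. The part without
$\theta$ therefore reads
$\dd L_n=\iota_1\cdots\iota_{10}\Theta+P_A\rho^A$. Apply the Euler
contraction $\iota_E:\dd m\mapsto m$, which commutes with $P_A$ and sends
$\dd L_n$ to $nL_n$. Projecting onto Lorentz invariants gives the
proposition, with $\Xi$ the invariant part of $\iota_E\Theta/n$.

\section{Deformed $SL(2,\reals)$ Transformations}
\label{transf}

The Ehlers generators leave $g_{mn}$ fixed and act on $(\phi,\chi)$ by
\begin{equation}
\de_+=(0,1),\qquad \de_0=(1,\chi),\qquad
\de_-=(2\chi,\ \chi^2-e^{2\phi}).
\end{equation}
Following \cite{CK}, we say that the symmetry is preserved if each
generator has a local deformation $\de+\varepsilon\de'$ that leaves
$S_0+\varepsilon S_1$ invariant to first order. The deformation may act on
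the metric too.

It is enough to assume this for the hidden generator $\de_-$. The shift
$\de_+$ is always a symmetry. As in \cite{PS}, we take the commutator of
the two, which gives a symmetry $\de_0+\varepsilon\de_0'$. Under the finite
scaling $\phi\to\phi+\varsigma$, $\chi\to e^\varsigma\chi$, every
four-dimensional derivative with a flat index gains a factor
$e^{\varsigma/2}$, and the measure gains $e^{-\varsigma}$. Invariance at
order $\varepsilon$ therefore reads
\begin{equation}
\big(\tfrac N2-1\big)S_1+\de_0'S_0=0 ,
\end{equation}
so $S_1$ is trivial. Conversely, if a redefinition removes $S_1$,
conjugating the generators with it supplies the deformation, as in
\cite{CK}. Thus {\em the symmetry is preserved if and only if $S_1$ is
trivial}, and otherwise $\de_0$ and $\de_-$ are both broken. We can now
prove the three statements of the introduction.

\medskip\noindent
{\em Proof of (A).} Let $L$ be in normal form and preserve the symmetry. A
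ten-form has dimension at least 20 and polynomial degree at least ten. If
$N\le22$ or $n\le4$, the form $\Xi$ of the proposition must therefore
vanish. Then $L_n$ is a total derivative, which is a contradiction.

\medskip\noindent
{\em Proof of (B).} The terms (\ref{example}) are non-trivial and cover all
even $N\ge30$. They vanish identically on the reduction ansatz. The reduced
action is thus $S_0$ to all orders in $\varepsilon$, and the
transformations need no correction.

The same holds for the four-dimensional field equations. As a four-form,
(\ref{example}) is $O_0\,dO_1\wedge\dots\wedge dO_4$ with five scalar
invariants $O_i$. After integration by parts, its variation is a sum of
terms $\de O_i$ times the wedge product of the other four gradients. These
products vanish in the presence of a Killing vector. A metric with a
Killing vector therefore solves the corrected equations exactly when it is
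Ricci-flat.

\medskip\noindent
{\em Proof of (C).} Jacobian terms and trivial terms preserve the symmetry.
Conversely, let $L$ preserve it and have at most six covariant derivatives
per monomial. Passing to on-shell variables and to normal form does not
increase this number, so $\ell\le6$. By the proposition we can subtract a
Jacobian term and a trivial term so as to raise $n$. The remainder still
preserves the symmetry and has smaller $\ell$. After finitely many steps
nothing is left.

If $\ell\le4$, the forms $\Xi$ that occur involve only $M_0$. In that case,
and also for $N\le28$, the Jacobian terms are trivial by
section~\ref{four}. The term $L^{(1)}$ has $\ell=6$ and $N=30$.

\section{Outlook}
\label{outlook}

The lowest order at which a non-trivial correction preserves Ehlers
symmetry is one of $24,26,28,30$. We expect it to be 30, but have not
proved this. An earlier example would need at least five Weyl tensors and
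eight covariant derivatives in its leading term, and it would not be a
Jacobian term. Steps 1, 2, 3 and 5 hold at every order. The question is
thus one about the finite complex $\cT$ at three values of $N$, where the
estimates (\ref{table}) and (\ref{weight}) no longer suffice.

Statement (A) covers every $D^{2k}R^4$ interaction with a non-zero
four-graviton amplitude. It assumes locality, and says nothing against
restoring a discrete subgroup by automorphic completions as in
\cite{BCN,MP}. Statement (B) shows that the solutions with an isometry,
Kerr and Taub--NUT among them, do not determine a gravitational effective
action up to field redefinitions. It would be interesting to find the
corresponding thresholds with matter and for the larger hidden groups.

\appendix

\section{Kinematics with a Killing Direction}
\label{kin}

We use two standard results \cite{Eisenbud}. First, $r$ equations that cut
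out a set of codimension $r$ in a smooth variety form a regular sequence
there. Their Koszul complex is exact in positive degree, and the scheme
they define is reduced if it is smooth at a generic point of each
component. Second, each component of the locus where a $4\times(n-1)$
matrix has rank at most three has codimension at most $n-4$.

Stratify the solutions of $\sum_i\la_i\lt_i=0$ by the span $\Pi$ of the
momenta. The momenta can be rescaled independently, so conservation imposes
$\dim\Pi$ independent conditions. We add the parameters of $\Pi$ to those
of the spinor pairs with momentum in $\Pi$, and subtract $\dim\Pi$. For the
scheme $X$ of (\ref{X}) we also add the choice of a direction
$a\in\Pi^\perp$. This gives the following upper bounds on dimensions:
\begin{equation}\label{strata}
\begin{array}{l|c|c|c|c}
\Pi&\text{parameters}&\text{per leg}&\text{in }\CC^{4n}&\text{in }X\\ \hline
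\CC^4&0&4&4n-4&-\\
\text{non-null hyperplane}&3&3&3n&3n\\
\text{null hyperplane}&2&3&3n-1&3n-1\\
\text{totally null plane}&1&3&3n-1&3n\\
\text{other plane}&4&2&2n+2&2n+3\\
\text{null line}&2&2&2n+1&2n+3\\
0&0&2&2n&2n+3
\end{array}
\end{equation}
Since $\dim\Pi\le n-1$, the set $P=0$ has codimension four for $n\ge3$. For
$n\ge4$ we obtain three facts.

\medskip\noindent
(i) {\em $X$ is a reduced complete intersection of codimension $n+3$.}

The codimension follows from the table. We check smoothness at generic
points of the two strata of dimension $3n$, where all $p_i$ are non-zero
and none is parallel to $a$. A relation
$\sum_ic_i\,d(a\cdot p_i)+b\cdot dP=0$ requires $b+c_ia\in\CC p_i$ for each
$i$, and $\sum_ic_ip_i=0$. If $b\in\CC a$, all $c_i$ are equal and we have
the known redundancy. Otherwise all $p_i$ lie in the plane of $a$ and $b$,
which is impossible if $\Pi$ is a hyperplane. For a totally null plane
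write $p_i=x_ib+y_ia$. Then $c_i=y_i/x_i$, and the last condition gives
$\sum_iy_i^2/x_i=0$. This fails for generic $x_i,y_i$ with
$\sum_ix_i=\sum_iy_i=0$.

\medskip\noindent
(ii) {\em For fixed non-null $a$, a polynomial that vanishes on the
configurations spanning $a^\perp$ lies in the ideal generated by the
$a\cdot p_i$ and $P_A$.}

The Lorentz group acts transitively on non-null directions, so $X$ is a
homogeneous bundle over them. Its fibre is reduced by (i). By the table,
the configurations spanning $a^\perp$ are dense in it.

\medskip\noindent
(iii) {\em A global section of $\cO_X(-r)$, $r\ge0$, that vanishes where
$a^2\ne0$ is zero.}

The image of $X$ in $\CC^{4n}$ is the locus in $P=0$ where
$(p_1,\dots,p_{n-1})$ has rank at most three. Each of its components has
dimension at least $(4n-4)-(n-4)=3n$. By the table, the non-null hyperplane
stratum is dense in it. As $\PP^3$ is compact, every non-empty fibre of
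$X\to\CC^{4n}$ meets the closure of the part of $X$ with $a^2\ne0$. These
fibres are projective spaces, on which a section of $\cO(-r)$ with a zero
vanishes identically. The section thus vanishes at every point of the
reduced scheme $X$.

\section{Leading Terms of Divergences}
\label{currents}

Let a scalar with $N\ge6$ derivatives be a covariant divergence on shell,
in four or three dimensions. We show that its term of lowest order in the
fields is a total derivative in the free theory. In three dimensions we
eliminate the curvature by the Einstein equations and expand around
$\phi=\chi=0$. Terms of order $k$ are then polynomials in $k$ null
three-momenta. The argument is of a kind familiar from the study of
conservation laws \cite{BBH}.

Suppose that the current $V$ starts at a lower order $k$ than its
divergence. Then $P\cdot V_k=0$. It suffices to show that $V_k^A=P_CU^{AC}$
with $U$ antisymmetric and covariant. We can then subtract the identically
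conserved current $\nabla_CU^{AC}$ and repeat, until $V$ starts at the same
order as its divergence.

For $k\ge3$ this is exactness of the Koszul complex of the $P_A$. In four
dimensions they form a regular sequence by (\ref{strata}). In three
dimensions, the sets of $k$ null vectors with zero sum form a family of
dimension $2k-3$ if they span, and of dimension at most $k\le2k-3$ if they
do not. So the sequence is regular there too. Projection gives $U$ the
required helicities, Bose symmetry and covariance.

For $k\le1$ there is no covariant vector with $N-1$ derivatives.

For $k=2$ in four dimensions, $V_2$ is a combination of terms
$\la_i\lt_j\langle12\rangle^x[12]^y$. The helicities force $i=j$ and
$x-y=\pm4$. Bose symmetry then makes $V_2$ proportional to $p_1+p_2$, and
it is conserved only if it vanishes.

For $k=2$ in three dimensions, $V_2=(p_1\cdot p_2)^r(c_1p_1+c_2p_2)$ with
$r=N/2-1\ge1$, for each pair of scalars. Conservation gives $c_2=-c_1$. The
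identity
\begin{equation}
(p_1\cdot p_2)(p_1-p_2)^m=P_n\,(p_1^mp_2^n-p_2^mp_1^n)
\end{equation}
then exhibits $U$.

\end{document}
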